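\documentclass[aps,prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal Accuracy of the Kink-Antikink Force Law in a Biharmonic $\phi^4$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the biharmonic $\phi^4$ model, a distant kink and antikink interact through an oscillatory force, and their motion has been described by an ODE with infinitely many saddles and centers. We determine how accurate such a description can be. Let $\e=e^{-R}$, where $2R$ is the separation at a distant saddle. We prove that the force law can be corrected so that it reproduces the field dynamics with error $e^{-c/\e}$. We also prove that no time-reversible correction satisfies the field equation with error below $e^{-C/\e}$. The obstruction is that the separatrix loop of the ODE is broken in the PDE, by an amount lying between these two bounds. The lower bound comes from the spatial tail of the unstable mode, and needs no numerical input or genericity assumption. As a consequence, a pair pushed very gently inwards from a saddle bounces at least twice, whereas the ODE predicts one bounce followed by escape.
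\end{abstract}

\maketitle

\section{Introduction}

Kinks of the $\phi^4$ potential have long been a testing ground for effective particle descriptions of nonlinear waves. In the Klein-Gordon theory a kink and an antikink attract~\cite{manton}, and their collisions are complicated by the excitation of other modes~\cite{campbell}. The nonlinear beam model
\begin{equation}\label{beam}
u_{tt}=-u_{xxxx}-V'(u)\,,\qquad V(u)=\tfrac12(u^2-1)^2\,,
\end{equation}
behaves differently. It shares its quartic dispersion with the pure-quartic solitons of optics~\cite{pqs}, and its kink has an oscillatory tail $be^{-x}\cos(x-d)$~\cite{beam1}.

Decker, Demirkaya, Manton and Kevrekidis~\cite{source} derived from this tail the equation of motion
\begin{equation}\label{ode}
M\ddot X=F(X):=-8b^2e^{-2X}\cos(2X-2d)
\end{equation}
for a kink at $-X$ and an antikink at $X$, each of mass $M$. They predicted an infinite sequence of bound states, alternately saddles and centers, with a separatrix loop attached to each saddle. Their argument is formal and of leading order, and is supported by simulations. It was extended in the same spirit to mixed dispersion and to Schr\"odinger models~\cite{tsolias1,tsolias2}.

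On the rigorous side, static multi-kink states of fourth-order equations have been constructed variationally~\cite{kalies}, and there is a general stability theory for multi-pulses~\cite{sandstede}. For Klein-Gordon kinks, Jendrej, Kowalczyk and Lawrie~\cite{jkl} justified the attractive force law at threshold energy. Moutinho~\cite{moutinho} described slow $\phi^6$ collisions with an error smaller than any power of the speed. We know of no earlier bound, from above or below, on the accuracy with which a particle description can reproduce Eq.~(\ref{beam}).

Here, we obtain both bounds. Let $X=R$ be a distant saddle of Eq.~(\ref{ode}) and let $\e=e^{-R}$, which is the natural scale of speeds there. Consider corrected equations $\ddot X=f(X,\dot X)$ with accompanying fields $u=\Psi(X,\dot X)$, both even in $\dot X$. Call the largest residual in Eq.~(\ref{beam}) the \emph{defect}. For the description in~\cite{source} it is $O(\sqrt R\,\e^2)$. Theorems~\ref{T1} and~\ref{T2} show that
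\begin{equation}\label{main}
e^{-C/\e}\;\le\;\text{smallest possible defect}\;\le\;e^{-c/\e}\,,
\end{equation}
with $c,C>0$ independent of the saddle. The corrected equation tracks true solutions to exponential accuracy for about $1/(\e R)$ oscillation periods. The same two bounds hold for the splitting of the separatrix loop, and Theorem~\ref{T3} shows that this splitting changes the number of bounces.

The upper bound adapts the optimal truncation method for slow manifolds~\cite{neishtadt,mackay,kw}. The lower bound is the main new step. Such bounds usually require a Stokes constant to be nonzero, which tends to be checked numerically or established generically; see~\cite{bfgs} and, for a PDE,~\cite{ggsz}. We use instead a pole in the spatial Laplace transform of the solution, whose residue cannot vanish. The idea that a spatial tail can obstruct a time-symmetric process is due, for soliton collisions, to Martel and Merle~\cite{mm}.

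In Sec.~II, we derive the force with error estimates and construct the corrected equation of motion. In Sec.~III, we treat the bound states, prove the lower bound and examine its effect on the motion. Sec.~IV lists some open problems.

\section{Theory of the Kink-Antikink Interaction}

We write $S(u)=u''''+V'(u)$ and $\langle g,h\rangle=\int gh\,dx$, without complex conjugation. The $L^2$ norm is $\|\cdot\|$, and $\|e\|_E=\|e\|_{H^2}+\|e_t\|$. Since $H^2$ is an algebra, Eq.~(\ref{beam}) is locally well posed for complex data $(u+1,u_t)\in H^2\times L^2$, with holomorphic dependence on the data. Real solutions conserve the energy $\int(\frac12u_t^2+\frac12u_{xx}^2+V(u))\,dx$ and are global.

\subsection{The Single Kink}

The static energy attains its minimum $E_K$ among functions tending to $\pm1$ at $\pm\infty$~\cite{fm}. Cutting a minimiser at a zero and reflecting the half of smaller energy gives an odd minimiser $K$, which we fix. We set $M=\|K'\|^2$.

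The kink solves $S(K)=0$ and lies on the stable manifold of the vacuum, whose exponents are $-1\pm i$. Hence
\begin{equation}\label{tail}
\eta(x):=1-K(x)=be^{-x}\cos(x-d)+O(e^{-2x})\,,\qquad x\to\infty\,,
\end{equation}
with $b>0$. Solving the ODE in the imaginary direction extends $K$ holomorphically to a strip around the real axis, where Eq.~(\ref{tail}) remains valid.

\begin{lemma}\label{L1}
The operator $L_K=\partial_x^4+V''(K)$ is nonnegative, and its kernel is spanned by $K'$.
\end{lemma}

\begin{proof}
Nonnegativity follows from minimality. We treat the two parities separately.

The first integral $K'K'''-\frac12K''^2+V(K)=0$ shows that $K'(0)\neq0$. Given an even element $w$ of the kernel, subtract a multiple of $K'$ so that $w(0)=w'(0)=0$. Then $w1_{x>0}$ is in $H^2$ and the quadratic form of $L_K$ vanishes on it, so it also lies in the kernel. Uniqueness for ODEs gives $w=0$.

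Now let $w\ne0$ be real and odd, and put $\mathcal Q=\int(w''^2+4w^2)\,dx$. The Green function of $\partial_x^4+4$ is
\begin{equation}\label{green}
G(x)=\tfrac18e^{-|x|}(\cos x+\sin|x|)\ge-\tfrac18e^{-\pi}\,.
\end{equation}
Cauchy-Schwarz for the form $\mathcal Q$, applied to $w$ and $G(\cdot-x)-G(\cdot+x)$, gives
\[
w(x)^2\le\tfrac12\big(G(0)-G(2x)\big)\mathcal Q\le\tfrac{1.05}{16}\mathcal Q\,.
\]
Stationarity under dilations gives $\|1-K^2\|^2=\frac32E_K$. The trial function $\tanh(4x/5)$ gives $E_K\le\frac56+\frac{512}{1875}<1.11$. As $\|w\|^2\le\mathcal Q/4$,
\[
\Big(6\int(1-K^2)w^2dx\Big)^2\le36\cdot\tfrac32\cdot1.11\cdot\tfrac{1.05}{16}\cdot\tfrac14\,\mathcal Q^2<0.99\,\mathcal Q^2\,.
\]
Therefore $\langle L_Kw,w\rangle=\mathcal Q-6\int(1-K^2)w^2dx>0$.
\end{proof}

The essential spectrum of $L_K$ is $[4,\infty)$, so $L_K$ is coercive in $H^2$ on the orthogonal complement of $K'$.

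\subsection{The Force}

From now on, all fields are even in $x$. Define
\[
Q_X(x)=K(X+x)+K(X-x)-1\,,\qquad Z=\partial_XQ_X\,,\qquad L_X=\partial_x^4+V''(Q_X)\,.
\]

\begin{lemma}\label{L2}
There are $\rho,\gamma>0$ such that the following hold for $\re X$ large and $|\im X|\le\rho$.

(i) $\|S(Q_X)\|+\|L_XZ\|=O(|X^{1/2}e^{-2X}|)$ and $\langle Z,Z\rangle=2M+O(|Xe^{-2X}|)$. Moreover,
\[
\langle S(Q_X),Z\rangle=-2F(X)+O(|e^{-3X}|)\,.
\]

(ii) If $X$ and $h$ are real and $\langle h,Z\rangle=0$, then $\langle L_Xh,h\rangle\ge\gamma\|h\|_{H^2}^2$.

(iii) For $r\in L^2$, the equations $L_Xg+fZ=r$, $\langle g,Z\rangle=0$ have a unique solution $(g,f)\in H^4\times\mathbb C$. It is holomorphic in $X$, and $\|g\|_{H^4}+|f|\le C\|r\|$.
\end{lemma}

\begin{proof}
Put $\eta_\pm=\eta(X\pm x)$. Since $V'(1-\eta)=-4\eta+6\eta^2-2\eta^3$,
\[
S(Q_X)=6\eta_+\eta_-(2-\eta_+-\eta_-)\,.
\]
This is $O(|e^{-2X}|)$ for $|x|\le\re X$ and $O(|e^{-X-|x|}|)$ elsewhere, which gives the first bound. Cauchy's estimate then bounds $L_XZ=\partial_XS(Q_X)$. The estimate of $\langle Z,Z\rangle$ follows from Eq.~(\ref{tail}).

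For the force we use the momentum flux, as in~\cite{manton,source}. We have $Z=-Q_X'+2K'(X+x)$, and on $x>0$ the last term contributes $O(|e^{-3X}|)$. Also $S(Q)Q'=(Q'Q'''-\frac12Q''^2+V(Q))'$. Hence, up to $O(|e^{-3X}|)$,
\[
\langle S(Q_X),Z\rangle=-Q_X''(0)^2+2V(Q_X(0))=-4\eta''(X)^2+16\eta(X)^2=16b^2e^{-2X}\cos(2X-2d)\,.
\]

For (ii), evenness makes $h$ orthogonal to both $K'(X\pm x)$. Take a partition $\chi_1^2+\chi_2^2=1$ that separates the two kinks and varies only on $|x|\le X/2$, with derivatives $O(1/X)$. Apply the coercivity of $L_K$ to each $\chi_jh$. The errors from commutators, from the other kink and from the loss of exact orthogonality total $O(1/X)\|h\|_{H^2}^2$.

For real $X$, (iii) follows from (ii) and the Lax-Milgram lemma. The system changes by $O(|\im X|)$ in operator norm when $X$ becomes complex, so a Neumann series completes the proof.
\end{proof}

\subsection{The Corrected Equation of Motion}

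The saddles of Eq.~(\ref{ode}) are at $R=d+\pi/4+n\pi$. Put
\[
\e=e^{-R}\,,\qquad\lambda_0=4b\e/\sqrt M\,.
\]
Throughout, $n$ is sufficiently large. The positive constants $c,C$ are independent of $n$ and may change from line to line.

In the variables $y=X-R$ and $\lambda_0t$, Eq.~(\ref{ode}) becomes
\begin{equation}\label{scaled}
y''=\tfrac12e^{-2y}\sin2y\,.
\end{equation}
Its separatrix $y'^2=\frac14[1-e^{-2y}(\sin2y+\cos2y)]$ contains a loop in the region $-2<y<0$, $|y'|<3$. Let $X_0(t)$ be the corresponding solution of Eq.~(\ref{ode}), with $X_0(\pm\infty)=R$ and $\dot X_0(0)=0$.

Fix any $A\ge3$, write $p=\lambda_0P$ for the velocity, and let
\[
\mathcal D=\{(X,P):X\ge R-A,\ |P|\le A\}\,.
\]
A \emph{reduction} is a pair of real $C^2$ maps $f:\mathcal D\to\mathbb R$ and $\Psi:\mathcal D\to-1+H^4$, even in $P$, such that $\e^{-2}(f-F/M)$ and $\Psi-Q_X$ have $C^1$ norm at most $\delta_*$. Here $\delta_*>0$ is a small constant, independent of $n$, fixed in Sec.~III\,D. The \emph{defect} of the reduction is
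\begin{equation}\label{defect}
\Delta=\sup_{\mathcal D}\|D_f^2\Psi+S(\Psi)\|\,,\qquad D_f=p\,\partial_X+f\partial_p\,.
\end{equation}
Thus, if $\ddot X=f(X,\dot X)$, the field $v=\Psi(X,\dot X)$ satisfies $\|v_{tt}+S(v)\|\le\Delta$.

\begin{theorem}\label{T1}
There is an analytic reduction with
\[
f=F/M+O(\e^3)\,,\qquad\|\Psi-Q_X\|_{H^4}=O(\sqrt R\,\e^2)\,,\qquad\Delta\le e^{-c/\e}\,.
\]
Moreover, for each $c_1>0$ there is $c_2>0$ with the following property. Let $v=\Psi(X,\dot X)$ with $\ddot X=f(X,\dot X)$, and let $u$ solve Eq.~(\ref{beam}) with $\|u-v\|_E\le e^{-c_1/\e}$ at $t=0$. Then $\|u-v\|_E\le e^{-c_2/\e}$ for $0\le t\le\e^{-2}/R$, as long as the ODE trajectory stays in $\mathcal D$.
\end{theorem}

We need a linear estimate, stated generally enough to cover complex solutions later.

\begin{lemma}\label{L3}
Let $X(t)\ge R-A$ be real, and let $\mu(t)$ satisfy
\[
\sqrt R\,\e\le\mu\le1\,,\qquad0\le\dot\mu\le\mu^2\,,\qquad|\dot X|\le\mu\,,\qquad|\ddot X|\le\mu^2\,.
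\]
If a complex field $e$ satisfies $\|e_{tt}+L_{X(t)}e\|\le\mu^2\|e\|_{H^2}+r$ with $r$ constant, then for $t\ge t_0$
\[
\|e(t)\|_E\le C\e^{-1}\exp\Big(C\int_{t_0}^t\mu\Big)\big(\|e(t_0)\|_E+(t-t_0)r\big)\,.
\]
\end{lemma}

\begin{proof}
Write $e=\alpha Z+h$ with $\langle h,Z\rangle=0$, and set
\[
\mathcal N^2=\mu^2|\alpha|^2+|\dot\alpha|^2+\|h_t\|^2+\langle L_Xh,\bar h\rangle\,.
\]
By Lemma~\ref{L2}, $c\mu\|e\|_E\le\mathcal N\le C\|e\|_E$. We also have $\dot Z=O(\mu)$ and $\ddot Z,\,L_XZ=O(\mu^2)$. Hence, in $L^2$,
\[
\ddot\alpha Z+h_{tt}+L_Xh=(e_{tt}+L_Xe)-2\dot\alpha\dot Z-\alpha(\ddot Z+L_XZ)=O(\mu\mathcal N+r)\,.
\]
Pair this with $Z$ and use $\langle h_{tt},Z\rangle=-2\langle h_t,\dot Z\rangle-\langle h,\ddot Z\rangle$. We find that $\ddot\alpha$, and therefore also $h_{tt}+L_Xh$, is $O(\mu\mathcal N+r)$. Since $\partial_tV''(Q_X)=O(\mu)$, the energy identity gives $\dot{\mathcal N}\le C(\mu\mathcal N+r)$. Gronwall's inequality finishes the proof.
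\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\mathcal D_s$ be the complex set on which each of $X,P$ is within distance $s$ of its real range. For $\Psi=Q_X+g$, the residual in Eq.~(\ref{defect}) is $L_Xg+fZ+r_0+N(g,f)$, where
\[
r_0=p^2\partial_XZ+S(Q_X)\,,\qquad N(g,f)=D_f^2g+6Q_Xg^2+2g^3\,,
\]
and
\begin{equation}\label{D2}
D_f^2g=p^2g_{XX}+2Pfg_{XP}+\lambda_0^{-2}f^2g_{PP}+fg_X+(Pf_X+\lambda_0^{-2}ff_P)g_P\,.
\end{equation}
Starting from $g_0=f_0=0$, use Lemma~\ref{L2}(iii) to solve
\[
L_Xg_{j+1}+f_{j+1}Z=-r_0-N(g_j,f_j)\,,\qquad\langle g_{j+1},Z\rangle=0\,.
\]
The iterates are holomorphic, even in $P$, and real for real arguments.

On $\mathcal D_\rho$ we have $g_1=O(\sqrt R\,\e^2)$. Pairing the first equation with $Z$ and using Lemma~\ref{L2}(i) gives $f_1=F/M+O(\e^3)$. Here $\langle\partial_XZ,Z\rangle=\frac12\partial_X\langle Z,Z\rangle=O(R\e^2)$. It follows that $N(g_1,f_1)=O(R\e^4)$ on $\mathcal D_{3\rho/4}$.

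Put $\ell=\Lambda\e$, with $\Lambda\ge1$ to be chosen, and $s_j=3\rho/4-(j-1)\ell$. Let $\beta_j$ be the supremum of $\|g_{j+1}-g_j\|_{H^4}+|f_{j+1}-f_j|$ on $\mathcal D_{s_j}$, so that $\beta_1\le CR\e^4$. Suppose that $\beta_i\le2^{1-i}\beta_1$ for $i\le j$. Cauchy's estimates then show that, on $\mathcal D_{s_{j+1}}$:
\begin{itemize}
\item $g_j$, $g_{j+1}$ and their first two derivatives in $(X,P)$ are $O(R\e^2)$;
\item $f_j$, $f_{j+1}$ and their first derivatives are $O(\e^2)$.
\end{itemize}
The constants do not depend on $j$ or $\Lambda$. By Eq.~(\ref{D2}), on the same set,
\[
\|N(g_{j+1},f_{j+1})-N(g_j,f_j)\|\le C(\e^2\ell^{-2}+R\e^2\ell^{-1})\beta_j\le C(\Lambda^{-2}+R\e)\beta_j\,.
\]
For a large fixed $\Lambda$, this gives $\beta_{j+1}\le\beta_j/2$.

The left side above is also the residual of $(g_{j+1},f_{j+1})$. Stopping at $j=\lfloor\rho/(4\ell)\rfloor$, we obtain $f$ and $\Psi$ with residual at most $e^{-c/\e}$ on the complex set $\mathcal D_{\rho/2}$. The stated bounds on $f$ and $\Psi$ hold there too, so their $C^1$ versions hold on $\mathcal D$.

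Finally, let $e=u-v$. While $\|e\|_{H^2}\le\e^2$, Lemma~\ref{L3} applies with $\mu=C\sqrt R\,\e$ and $r=e^{-c/\e}$. Up to time $\e^{-2}/R$, its growth factor is at most $\exp(C/(\e\sqrt R))=e^{o(1)/\e}$. A continuity argument gives the last assertion.
\end{proof}

\section{Bound States and Separatrix Splitting}

\subsection{Equilibrium Solutions}

We first record the properties of the bound states predicted in~\cite{source} that we shall need.

\begin{lemma}\label{L4}
For $X_*=R$ and for $X_*=R-\pi/2$, there is a static solution $\Phi$ with $\|\Phi-Q_{X_*}\|_{H^4}=O(\e)$. On even functions, $L_\Phi=\partial_x^4+V''(\Phi)$ has the simple eigenvalue $-F'(X_*)/M+O(\e^3)$, and the rest of its spectrum lies in $[\gamma/2,\infty)$. There is a constant $\delta_1>0$ such that every real $\phi$ with $\|\phi-Q_{X_*}\|_{H^2}\le\delta_1$ satisfies
\begin{equation}\label{static}
\|\phi-\Phi\|_{H^4}\le C\e^{-2}\|S(\phi)\|\,.
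\end{equation}
\end{lemma}

\begin{proof}
Repeat the iteration above with $p=0$ and without the term $D_f^2g$. It is now a contraction, and yields holomorphic functions $g_s(X)=O(\sqrt R\,\e^2)$ and $f_s(X)=F/M+O(\e^3)$ with
\[
S(Q_X+g_s)+f_sZ=0\,,\qquad\langle g_s,Z\rangle=0\,.
\]
The function $f_s$ has a simple real zero $X_s=X_*+O(\e)$, and we take $\Phi=Q_X+g_s$ there.

Differentiating at $X_s$ gives $L_\Phi(Z+g_s')=-f_s'Z$. Thus $L_\Phi$ has spectrum within $O(\sqrt R\,\e^4)$ of $-f_s'(X_s)$. By Lemma~\ref{L2}(ii) and the min-max principle, it has at most one eigenvalue below $\gamma/2$.

For Eq.~(\ref{static}), use the implicit function theorem to write $\phi=Q_X+g$, with $\langle g,Z\rangle=0$ and $|X-X_*|+\|g\|_{H^2}\le C\delta_1$. Then
\[
L_X(g-g_s)-f_sZ=S(\phi)+O(\delta_1\|g-g_s\|)\,.
\]
Lemma~\ref{L2}(iii) gives $\|g-g_s\|_{H^4}+|f_s(X)|\le C\|S(\phi)\|$. To conclude, note that $|f_s(X)|\ge c\e^2|X-X_s|$.
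\end{proof}

At $X_*=R-\pi/2$ the eigenvalue is positive. That state is a strict local minimiser of the energy among even fields, and hence stable under even perturbations.

From now on $\Phi$ denotes the saddle, $X_*=R$. Its lowest eigenvalue is $-\lambda^2$, where $\lambda=\lambda_0(1+O(\e))$, and the unit eigenfunction is $Y=Z/\|Z\|+o(1)$.

The ODE loop closes because its velocity vanishes at $t=0$, so that the motion retraces itself. Our second result says that the field just fails to come to rest.

\begin{theorem}\label{T2}
(a) Equation~(\ref{beam}) has a solution $u^*$ such that $(u^*,u^*_t)\to(\Phi,0)$ as $t\to-\infty$ and $\|u^*(t)-Q_{X_0(t)}\|_{H^2}\le C\e$ for $t\le c/\e$. It satisfies
\[
e^{-C/\e}\le\min_{|t|\le c/\e}\|u^*_t(t)\|\le e^{-c/\e}\,.
\]

(b) Every reduction has defect $\Delta\ge e^{-C/\e}$.
\end{theorem}

The proof occupies the next three subsections.

\subsection{The Unstable Manifold}

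We parametrise unstable manifolds by $z=\zeta e^{\lambda t}$, as in~\cite{cfl}. Let
\[
\Omega_s=\{z:-s<\re z<1+s,\ |\im z|<s\}\,.
\]
The loop of Eq.~(\ref{scaled}) can be written as $X_0(t)=R+y_0(e^{\lambda_0t})$. Here $y_0$ is holomorphic near $[0,1]$, with $y_0(0)=0$, $y_0'<0$ on $[0,1)$, and a nondegenerate minimum at $z=1$.

In scaled variables, the equation $\ddot X=f$ of Theorem~\ref{T1} is a reversible holomorphic $O(\e)$ perturbation of Eq.~(\ref{scaled}). It therefore has a saddle with exponent $\lambda_a=\lambda_0(1+O(\e))$, and a loop $X^a(e^{\lambda_at})$ that turns at $t=0$. On a fixed rectangle $\Omega_{s_0}$, the function $X^a$ is holomorphic and equals $R+y_0+O(\e)$. On that rectangle, the field $W^a(z)=\Psi(X^a,\lambda_az\partial_zX^a)$ satisfies
\begin{equation}\label{approx}
\|(\lambda_az\partial_z)^2W^a+S(W^a)\|\le e^{-c/\e}\,.
\end{equation}
Evenness of $\Psi$ in $p$ gives $\partial_zW^a(1)=0$.

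\begin{lemma}\label{L5}
There are $\delta>0$, independent of $n$, and a holomorphic map $W:\Omega_{2\delta}\to-1+H^2$, real for real $z$, such that
\[
(\lambda z\partial_z)^2W+S(W)=0\,,\qquad W(0)=\Phi\,,\qquad W'(0)=-k_0Y\,,\qquad c\le k_0\le C\,.
\]
Moreover, $|\lambda-\lambda_a|\le e^{-c/\e}$, and $\|W-W^a\|_{H^2}+\|\lambda z\partial_z(W-W^a)\|\le e^{-c/\e}$ on $\Omega_{2\delta}$.
\end{lemma}

\begin{proof}
Subscripts denote Taylor coefficients at $z=0$. At order zero, Eqs.~(\ref{approx}) and~(\ref{static}) give $\|W_0^a-\Phi\|_{H^4}\le e^{-c/\e}$. At order one, we get $\|(\lambda_a^2+L_\Phi)W_1^a\|\le e^{-c/\e}$, where $W_1^a=y_0'(0)Z+O(\e)$. By the spectral gap, $\lambda_a$ is exponentially close to $\lambda$, and $W_1^a$ is exponentially close in $H^4$ to its projection $W_1$ on $Y$. We may thus replace $\lambda_a$ by $\lambda$ in Eq.~(\ref{approx}), after decreasing $s_0$.

For $w=W-\Phi=\sum_{k\ge1}W_kz^k$, the remaining equations are
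\[
(k^2\lambda^2+L_\Phi)W_k=-[6\Phi w^2+2w^3]_k\,,\qquad k\ge2\,.
\]
The operators on the left have inverses of norm at most $C\e^{-2}$ from $L^2$ to $H^4$. In the norm $\sum_k\|W_k\|_{H^4}\e^{3k}$, on a ball of radius $C\e^3$, the system is a contraction with constant $O(\e)$. The coefficients of $W^a$ solve it up to an exponentially small error. Hence $W$ exists on $|z|\le\e^3$ and is exponentially close to $W^a$ there.

We extend $W$ by solving Eq.~(\ref{beam}) along the rays $z=\zeta e^{\lambda t}$, starting at $|z|=\e^3/2$. This takes a time at most $CR/\e$. Put $e=W-W^a$ and $X(t)=\re X^a(z)$. Since $|\im X^a|\le C|\im z|$,
\[
\|V''(W^a)-V''(Q_{X(t)})\|_\infty\le C(|\im z|+\sqrt R\,\e^2)\,.
\]
So, while $\|e\|_{H^2}\le\e^2$, Lemma~\ref{L3} applies with $\mu=C(\sqrt R\,\e+|\im z|^{1/2})$. Inside $\Omega_{2\delta}$,
\[
\int\mu\,dt\le CR^{3/2}+C\sqrt\delta/\e\,,
\]
with $C$ independent of $\delta$. For small $\delta$, the growth factor is dominated by the exponentially small initial error and residual. The solution therefore exists and stays exponentially close to $W^a$. It is holomorphic in $z$ because the flow is holomorphic in its data.
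\end{proof}

We write $W_t=\lambda z\partial_zW$. The solution in Theorem~\ref{T2}(a) is $u^*(t)=W(e^{\lambda t})$. Lemma~\ref{L5} and $\partial_zW^a(1)=0$ prove all of part (a) except the lower bound.

\subsection{A Lower Bound from the Tail}

We use the two-constants theorem~\cite{ransford} in the following form. Suppose a holomorphic function is bounded by $B$ on a bounded domain, and by $B'\le B$ on a closed disc or segment inside it. Then on any compact subset it is bounded by $B^{1-\vartheta}B'^{\vartheta}$, where $\vartheta>0$ depends only on these sets.

\begin{lemma}\label{L6}
For real $z\in[\frac12,1+\delta]$, we have $\|W_t(z)\|\ge e^{-C/\e}$.
\end{lemma}

\begin{proof}
The field $w=W-\Phi$ is bounded in $H^2$ on $\Omega_{2\delta}$, uniformly in $n$. It satisfies
\begin{equation}\label{weq}
(\lambda z\partial_z)^2w+w''''+4w=J:=-qw-6\Phi w^2-2w^3\,,\qquad q=6(\Phi^2-1)\,.
\end{equation}
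For $x\ge R+C$, the solution $\Phi$ lies on the local stable manifold of the vacuum $-1$. Hence $|q|\le C\min(1,e^{R-|x|})$.

\emph{Step 1: some spatial decay.} We have $W_k=G_k*J_k$, where
\[
G_k(x)=m_k^{-3}G(m_kx)\,,\qquad m_k=(1+k^2\lambda^2/4)^{1/4}\,,
\]
and $G$ is given by Eq.~(\ref{green}). In particular $|G_k|\le Ce^{-|x|}$. Let $\|h\|_*=\sup e^{3|x|/4}|h|$. By Cauchy's estimate, the $k$th Taylor coefficients of $w$ and of $6\Phi w+2w^2$ are at most $C\delta^{-k}$ in $L^\infty$. Both functions vanish at $z=0$. Thus
\[
\|W_k\|_*\le C\e^{-1}\delta^{-k}+C\sum_{j=1}^{k-1}\delta^{-j}\|W_{k-j}\|_*\,,
\]
and by induction $\|W_k\|_*\le\e^{-1}C^k$. It follows that $|w|\le C\e^{-1}e^{-3|x|/4}$ on a disc $|z|\le r_1<\delta$, with $r_1$ independent of $n$.

Apply the two-constants theorem to $z\mapsto w(z,x)$ for each $x$. We obtain
\begin{equation}\label{decay}
|w(z,x)|\le e^{C/\e}e^{-\theta|x|}\qquad\text{on }\Omega_s\,,
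\end{equation}
with $s=7\delta/4$ and some $\theta\in(0,\frac23]$ independent of $n$.

\emph{Step 2: improving the rate.} We claim that Eq.~(\ref{decay}) implies the same bound with $\theta'=\min(\frac32\theta,\frac23)$ on $\Omega_{s'}$, for any fixed $s'<s$.

Let $\hat w(z,\kappa)=\int e^{\kappa x}w\,dx$. For $|\re\kappa|<\theta$, Eq.~(\ref{weq}) becomes
\begin{equation}\label{laplace}
(\lambda z\partial_z)^2\hat w+\omega^2\hat w=\hat J\,,\qquad\omega^2=\kappa^4+4\,.
\end{equation}
Now let $|\re\kappa|\le\theta'$. Since $|J|\le e^{C/\e}e^{-2\theta|x|}$, the transform $\hat J$ is holomorphic and bounded by $e^{C/\e}$ for $z\in\Omega_s$. By Step 1, the same is true of $\hat w$ for $|z|\le r_1$.

Integrate Eq.~(\ref{laplace}) along rays from $|z|=r_1/2$. The time needed is at most $C/\e$, and $|\im\omega|\le C(1+|\kappa|)$ in this strip. So $\hat w$ extends holomorphically to $z\in\Omega_s$, $|\re\kappa|\le\theta'$, and is bounded by $e^{C(1+|\kappa|)/\e}$.

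For large $|\kappa|$, let $B(s)=\sup_{z\in\Omega_s}|\hat w|$ and $\ell=C\e/|\omega|$. Solving Eq.~(\ref{laplace}) for the term $\omega^2\hat w$ and using Cauchy's estimate gives
\[
B(s-\ell)\le|\omega|^{-2}e^{C/\e}+\tfrac12B(s)\,.
\]
We can iterate this $\lfloor(s-s')/\ell\rfloor\ge c|\kappa|^2/\e$ times. The result is
\[
B(s')\le2|\omega|^{-2}e^{C/\e}+e^{-c|\kappa|^2/\e+C(1+|\kappa|)/\e}\,.
\]
Hence $|\hat w|\le e^{C/\e}(1+|\kappa|)^{-4}$ throughout the strip. Inverting the transform along $\re\kappa=\pm\theta'$ proves the claim.

After a number of steps independent of $n$, Eq.~(\ref{decay}) holds with $\theta=\frac23$ on $\Omega_{3\delta/2}$. For $z$ in that set, $\hat J$ is then holomorphic and bounded by $e^{C/\e}$ on
\[
\mathcal K=\{\kappa:|\re\kappa|<\tfrac54,\ |\im\kappa|<2\}\,.
\]

\emph{Step 3: removing the poles.} For $|z|\le\delta/2$ and $|\re\kappa|<\frac23$,
\[
\hat w=\sum_{k\ge1}\frac{\hat J_k(\kappa)z^k}{k^2\lambda^2+\omega^2}\,.
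\]
This continues meromorphically to $\mathcal K$. Multiply it by the entire function
\[
\Pi(\kappa)=\prod_{k\ge1}\Big(1+\frac{\omega^2}{k^2\lambda^2}\Big)\,.
\]
With or without any one factor, this product is bounded by $e^{\pi|\omega|/\lambda}$. Hence $\Theta=\Pi\hat w$ is holomorphic in $\kappa\in\mathcal K$, and bounded by $e^{C/\e}$.

The function $\Theta$ solves Eq.~(\ref{laplace}) with source $\Pi\hat J$. Integrating this ODE, we see that $\Theta$ and $\lambda z\partial_z\Theta$ remain holomorphic in $\kappa\in\mathcal K$, with bounds $e^{C/\e}$, for real $z$ up to $1+\delta$.

At the point $\kappa_1=m_1(1+i)\in\mathcal K$ we have $\omega^2=-\lambda^2$. There $\Pi$ vanishes, the ODE is homogeneous, and only the term $k=1$ survives. Since $\prod_{k\ge2}(1-k^{-2})=\frac12$,
\begin{equation}\label{residue}
\Theta(z,\kappa_1)=\frac{\hat J_1(\kappa_1)}{2\lambda^2}\,z\,,\qquad0<z\le1+\delta\,.
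\end{equation}

\emph{Step 4: the residue is not small.} We have $W_1=G_1*J_1$ with $J_1=-qW_1$ real. For $x>0$, the kernel $G_1$ equals $G^+(x)=\re[(1+i)e^{-\kappa_1x}]/(8m_1^3)$. Therefore
\[
W_1(x)=\frac{\re[(1+i)e^{-\kappa_1x}\hat J_1(\kappa_1)]}{8m_1^3}+\int_x^\infty(G_1-G^+)(x-y)J_1(y)\,dy\,.
\]
The kernel in the integral is at most $Ce^{m_1(y-x)}$. So $\psi=e^{m_1x}|W_1|$ satisfies
\[
\psi(x)\le C|\hat J_1(\kappa_1)|+C\int_x^\infty|q|\psi\,dy\,,
\]
where the integral converges by Step 1. As $\int|q|\,dx\le CR$, Gronwall's inequality gives $\psi\le e^{CR}|\hat J_1(\kappa_1)|$ for $x\ge0$. But $W_1$ is even and $\|W_1\|\ge c$. Hence $|\hat J_1(\kappa_1)|\ge e^{-CR}$.

\emph{Step 5: conclusion.} Fix $z\in[\frac12,1+\delta]$ and let $\Gamma(\kappa)=\lambda z\partial_z\Theta(z,\kappa)$. Then $|\Gamma|\le e^{C/\e}$ on $\mathcal K$. By Eq.~(\ref{residue}) and Step 4, $|\Gamma(\kappa_1)|\ge e^{-CR}$. On the segment $[-i,i]$, we have $\Gamma=\Pi\widehat{W_t}$, so
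\[
|\Gamma|\le e^{C/\e}\|W_t\|_{L^1}\le e^{C/\e}\|W_t\|^{1/2}\,.
\]
The last step uses H\"older's inequality and $|W_t|\le e^{C/\e}e^{-2|x|/3}$, which follows from Step 2.

Since $\kappa_1\to1+i$ as $n\to\infty$, the two-constants theorem gives $e^{-CR}\le e^{C/\e}\|W_t\|^{\vartheta/2}$, with $\vartheta$ independent of $n$. This proves the lemma, and with it Theorem~\ref{T2}(a).
\end{proof}

\subsection{The Limit of Accuracy}

To pass from $W$ to arbitrary reductions, we show that any sufficiently accurate approximate solution leaving the saddle must follow $W$.

\begin{lemma}\label{L7}
Let $0<\nu\le e^{-1/\sqrt\e}$. Let $v$ be a real field on an interval $I=[t_0,t_0+T]$, with $T\le\e^{-3}$, such that
\[
\|v_{tt}+S(v)\|\le\nu\ \text{ on }I\,,\qquad\|v(t_0)-\Phi\|_E\le\nu\,.
\]

(i) There is a real function $z(t)=\zeta e^{\lambda t}$, with $|z(t_0)|\le C\nu^{1/2}$, such that $\|v-W(z)\|_E\le\nu^{1/3}$ as long as $t\in I$ and $z\in[-\delta,1+\delta]$.

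(ii) There is $\delta_0>0$, independent of $n$, with the following property. If also $0\in I$ and $\|v(t)-Q_{X_0(t)}\|_{H^2}\le\delta_0$ on $[t_0,0]$, then $|\zeta-1|\le\delta/2$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which $\|v-\Phi\|_E=\nu^{1/2}$. If there is none, take $\zeta=0$. Up to time $\tau$, the difference $v-\Phi$ solves the equation linearised at $\Phi$ with a source of size $O(\nu)$. Its component on the decaying mode, and its part orthogonal to $Y$, are therefore $O(\e^{-4}\nu)$. Since $W(z)=\Phi+zW_1+O(z^2)$, we can choose $\zeta$ so that
\[
c\nu^{1/2}\le|z(\tau)|\le C\nu^{1/2}\,,\qquad\|v(\tau)-W(z(\tau))\|_E\le C\e^{-4}\nu\,.
\]
Before $\tau$, both fields are within $C\nu^{1/2}$ of $\Phi$.

After $\tau$, put $e=v-W(z)$. While $\|e\|_{H^2}\le|z|\le\e^3$, we have $\|e_{tt}+L_\Phi e\|\le C|z|\|e\|_{H^2}+\nu$. The linear propagator has norm at most $C\e^{-1}e^{\lambda t}$, and $\e^{-1}\int|z|\,dt\le C\e$. Gronwall's inequality gives
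\[
\|e\|_E\le C\e^{-5}\nu e^{\lambda(t-\tau)}\le C\e^{-5}\nu^{1/2}|z|\,,
\]
which also justifies the assumption $\|e\|_{H^2}\le|z|$.

The remaining range $|z|\ge\e^3$ takes a time at most $CR/\e$. On it, Lemma~\ref{L3} applies with $X=X^a(z)$ and $\mu=C\sqrt R\,\e$, and costs a factor $e^{CR^{3/2}}$. Since $\nu\le e^{-1/\sqrt\e}$, part (i) follows.

For (ii), note that $W(z)=Q_{R+y_0(z)}+O(\e)$, and that $\|Q_X-Q_{X'}\|\ge c|X-X'|$ for $X,X'\in[R-3,R+3]$. So
\[
|y_0(z(t))-y_0(e^{\lambda_0t})|\le C\delta_0
\]
for $t\in[t_0,0]$, as long as $z\in[-\delta,1+\delta]$. Take $\delta_0$ small. Then $z$ cannot reach $-\delta$, because $y_0(-\delta)>0>y_0(e^{\lambda_0t})$. If $z(t)=1$ at some $t\le0$, then $e^{\lambda_0t}$ is close to $1$, and so is $\zeta=e^{-\lambda t}$. Otherwise $\zeta<1$, and the inequality at $t=0$ again forces $\zeta$ to be close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
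Fix $\delta_*$ small compared with $\delta_0$ and $\delta_1$, and consider any reduction $(f,\Psi)$. Its ODE is a $C^1$-small perturbation of Eq.~(\ref{scaled}). It therefore has a saddle $\tilde X$ and an orbit $X(t)$, $t\le0$, that is uniformly close to $X_0$, has $\dot X(0)=0$, and tends to $\tilde X$ at a rate at least $\lambda_0/2$.

Let $v=\Psi(X,\dot X)$. Evenness in $p$ gives $v_t(0)=0$. At the saddle, $\|S(\Psi(\tilde X,0))\|\le\Delta$. Hence Eq.~(\ref{static}) gives, at $t_0=-\e^{-3}$,
\[
\|v(t_0)-\Phi\|_E\le C\e^{-2}\Delta+Ce^{-c/\e^2}\,.
\]
Suppose that $\Delta\le e^{-2C_1/\e}$. Then Lemma~\ref{L7} applies on $[t_0,0]$ with $\nu=e^{-C_1/\e}$. It gives $\|W_t(\zeta)\|\le\nu^{1/3}$ with $|\zeta-1|\le\delta/2$. For a large fixed $C_1$, this contradicts Lemma~\ref{L6}.
\end{proof}

Theorems~\ref{T1} and~\ref{T2}(b) together establish Eq.~(\ref{main}).

\subsection{Motion with Non-Zero Initial Velocity}

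Suppose the pair starts at the saddle with a small inward velocity. According to Eq.~(\ref{ode}), it bounces once, comes back with the opposite velocity, and escapes over the barrier. By reversibility, the corrected equation also takes it over the barrier after one bounce. For very small velocities, the field does something else.

\begin{theorem}\label{T3}
There is a constant $C_2$ such that, for $0<\sigma\le e^{-C_2/\e}$, the solution with $u(0)=\Phi$ and $u_t(0)=-\sigma Y$ is turned back at the barrier and bounces a second time. More precisely, there are times $t_1>0$ and $t_2\ge t_1+\e^{-2}/R$ such that, for $0\le t\le t_2$,
\[
\|u(t)-Q_{X(t)}\|_{H^2}\le C\e\,,\qquad X(t)=\min\{X_0(t-t_1),X_0(t-t_2)\}\,.
\]
\end{theorem}

\begin{proof}
Put $\nu=e^{-C_2/\e}$, and write $u=\Phi+aY+h$ with $\langle h,Y\rangle=0$. Let $\mathcal U$ be the region $\|u-\Phi\|_{H^2}\le\e^3$. The energy exceeds that of $\Phi$ by $\sigma^2/2$. Expanding the energy and projecting the field equation on $Y$, we find that in $\mathcal U$
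\begin{equation}\label{local}
\|u_t\|+\|h\|_{H^2}\le C(\sigma+\e|a|)\,,\qquad\ddot a=\lambda^2a+O(a^2+\sigma^2)\,.
\end{equation}
In particular, $\ddot a/a\ge\lambda^2/2$ when $|a|\ge\sigma/2$. Comparison with a hyperbolic cosine shows that $u$ cannot stay in $\mathcal U$ with $a\le-\nu$ for longer than $C\e^{-2}$.

\emph{First bounce.} By Eq.~(\ref{local}), both $a(1)$ and $\dot a(1)$ lie in $[-2\sigma,-\sigma/2]$. So $a$ decreases until $u$ leaves $\mathcal U$. Apply Lemma~\ref{L7}(i) from the time when $a=-2\nu$, at which $\|u-\Phi\|_E\le C\nu$. Since $u$ leaves $\mathcal U$ with $a<0$ and $W_1=-k_0Y$, the parameter $z$ is positive. Thus, for some $t_1$, the field $u$ is within $C\nu^{1/3}$ of $W(z)$, where $z=e^{\lambda(t-t_1)}$, until $z=1+\delta$.

By Lemma~\ref{L5} and Theorem~\ref{T1}, $u$ then follows the loop of the corrected ODE, with exponentially small error, until $t'=t_1+\e^{-2}/R$. It re-enters $\mathcal U$ with $a\le-c\e^3$ and remains there until $t'$, when
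\begin{equation}\label{return}
\|u(t')-\Phi\|_E\le e^{-c/(\e R)}\,.
\end{equation}

\emph{No crossing.} Suppose that $a$ reaches $-\nu$ during this visit to $\mathcal U$, first at a time $t_3$. Then $t_3-t_1\le C\e^{-2}$, and $\|u(t_3)-\Phi\|_E\le C\nu$ by Eq.~(\ref{local}). Apply both parts of Lemma~\ref{L7} to the reversed solution $s\mapsto u(t_1-s)$, starting from $s=t_1-t_3$. We find that $(u,u_t)$ is within $C\nu^{1/3}$ of $(W,-W_t)(z')$, where $z'=\zeta e^{-\lambda(t-t_1)}$ and $|\zeta-1|\le\delta/2$.

At the time when $z=z'=\sqrt\zeta$, the velocity $u_t$ is close to both $W_t(\sqrt\zeta)$ and its negative. Hence $\|W_t(\sqrt\zeta)\|\le C\nu^{1/3}$. This contradicts Lemma~\ref{L6} if $C_2$ is large.

\emph{Second bounce.} It follows that $a<-\nu$ throughout the visit. So $u$ leaves $\mathcal U$, with $a<0$, within a time $C\e^{-2}$. By Eq.~(\ref{return}), Lemma~\ref{L7}(i) applies from time $t'$, and its parameter $z$ is again positive. The field therefore follows $W$ to a second turning point, at a time $t_2>t'$.
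\end{proof}

\section{Conclusions and Future Challenges}

We have proved that the oscillatory force law of~\cite{source} is the leading term of an equation of motion accurate to $e^{-c/\e}$. Apart from the constant in the exponent, no reversible equation for the separation alone can be more accurate. Every sufficiently distant separatrix loop is broken in the field theory, and multiple bounces consequently occur at arbitrarily low speeds.

The results concern even fields and large $n$. We have not determined how large $n$ must be, so the first few saddles computed in~\cite{source} are not covered. The constants $c$ and $C$ are not matched, and a sharp exponent would presumably involve the internal mode of the kink. Theorem~\ref{T3} treats pairs launched from a saddle. For pairs arriving from infinity, the small excitation acquired on the way in competes with the loss during the bounce, and the resulting window structure remains open. It would also be interesting to apply the argument of Sec.~III\,C to the mixed-dispersion models of~\cite{tsolias1}.

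\end{document}
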